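\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The sharp stability boundary for singular antidark vortices in the inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional nonlinear Schr\"{o}dinger equation with the potential $-U_{0}/(2r^{2})$ and the self-repulsive term $|\psi|^{\alpha}\psi$ supports vortices with an integrable density singularity on a flat background. Their stability boundary was previously inferred from a local expansion and from numerical data. We determine it rigorously, for all $\alpha\geq 3$ and all winding numbers $l$, and find that the stability region is strictly larger than reported. For $l=1$ the boundary moves from $U_{0}=14/9$ to $350/351$ for the Lee-Huang-Yang nonlinearity, and from $3/2$ to $99/80$ for the quintic one. Above the boundary, the vortex is nonlinearly stable against small finite-energy perturbations. Below it, every conservative boundary condition at the center produces an infinite, asymptotically geometric sequence of unstable eigenvalues. The earlier value is shown to mark the onset of an instability created by a Neumann cutoff, whose growth rate diverges as the inverse square of the cutoff radius. We also prove the existence and uniqueness of the vortex profile, with an explicit error bound for the Thomas-Fermi approximation.
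\end{abstract}

\maketitle

\section{Introduction}

An ordinary two-dimensional (2D) vortex in a defocusing optical medium or a Bose-Einstein condensate has an empty core. The core may instead carry a density peak if the attractive potential
\begin{equation}
U(r)=-U_{0}/(2r^{2})  \label{U}
\end{equation}
acts together with a self-repulsive term $|\psi|^{\alpha}\psi$. The amplitude then diverges as $r^{-2/\alpha}$, and the norm converges at the center if $\alpha>2$. Such \textit{singular vortices} were introduced in work \cite{HS} for the quintic term, $\alpha=4$, and in work \cite{Shamriz} for the Lee-Huang-Yang (LHY) term, $\alpha=3$. A recent survey is given in \cite{review}. For $U_{0}=0$, singularities of this kind were studied in \cite{Veron}.

Chen and Malomed \cite{CM} found \textit{antidark} singular vortices, which rest on a flat background. They observed that the Thomas-Fermi (TF) approximation fits the computed profiles closely. They also concluded that the vortex with winding number $l\geq 1$ is stable precisely when
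\begin{equation}
U_{0}\geq U_{\min}=l^{2}-s^{2}+\frac{4l^{2}-1}{\alpha},\qquad s\equiv\frac{2}{\alpha}.  \label{old}
\end{equation}
This gives $U_{\min}=(7/9)(3l^{2}-1)$ for $\alpha=3$, as first obtained for localized states in \cite{Shamriz}, and $U_{\min}=2l^{2}-1/2$ for $\alpha=4$. The criterion was deduced from a change of sign of an exponent of small perturbations at $r\rightarrow 0$, and was supported numerically. To our knowledge, it is the best available criterion, and neither stability nor instability has been proved for these vortices.

Here we show that the stability boundary of the continuum model is
\begin{equation}
U_{\ast}=l^{2}-s^{2}+\frac{1}{\alpha}\max_{m=1,2,\ldots}\left[\frac{4l^{2}m^{2}}{m^{2}+s^{2}}-m^{2}-s^{2}\right],  \label{new}
\end{equation}
for every real $\alpha\geq 3$, every $l\geq 1$, and any background density. The vortex is \emph{nonlinearly} stable at $U_{0}>U_{\ast}$, spectrally stable at $U_{0}=U_{\ast}$, and linearly unstable at $U_{0}<U_{\ast}$. With $c_{m}\equiv m^{2}+s^{2}$, the added stability interval has the width
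\begin{equation}
U_{\min}-U_{\ast}=\frac{1}{\alpha}\min_{m\geq 1}\left(c_{m}+\frac{4l^{2}s^{2}}{c_{m}}-1\right)\geq\frac{4ls-1}{\alpha}.  \label{gap}
\end{equation}
It is always positive, because $c_{m}>1$. Examples are collected in Table \ref{tab}. They also show that the critical azimuthal index is not always that of the drift mode, $m=1$.

\begin{table}[h]
\caption{The earlier boundary (\ref{old}), the sharp boundary (\ref{new}), and the index $m$ at which the maximum in Eq. (\ref{new}) is attained.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\alpha$ & $l$ & $U_{\min}$ & $U_{\ast}$ & $m$\\ \hline
3 & 1 & $14/9\approx 1.556$ & $350/351\approx 0.997$ & 1\\
3 & 2 & $77/9\approx 8.556$ & $928/135\approx 6.874$ & 2\\
3 & 3 & $182/9\approx 20.222$ & $2413/135\approx 17.874$ & 2\\
4 & 1 & $3/2$ & $99/80=1.2375$ & 1\\
4 & 2 & $15/2$ & $531/80=6.6375$ & 1\\
4 & 3 & $35/2$ & $4395/272\approx 16.158$ & 2
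\end{tabular}
\end{ruledtabular}
\end{table}

Several known ideas enter the analysis. The stationary solution is factored out of the energy as in \cite{LM}. Hardy-type inequalities are known to control the stability of singular solutions of scalar equations \cite{BV} and of the regular unitary vortex \cite{DFK}. A nonlinear energy estimate for the latter was obtained in \cite{GPS}. A supercritical inverse-square potential produces a geometric sequence of levels \cite{Case}, which become complex under non-conservative boundary conditions \cite{DR}. In our problem the boundary condition is conservative, and the growth comes from the coupling of negative-energy core modes to outgoing waves, as for regular multiple vortices \cite{GC}. The main new steps are a bound on the profile which shows that the background never shifts the threshold set by the core, and a proof that the coupling never vanishes.

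Section II formulates the model and establishes the bounds on the profile. Section III proves the stability and instability results, and shows how the value (\ref{old}) arises from a cutoff. Section IV concludes the paper. All results are analytical.

\section{Basic equations and analytical estimates}

\subsection{The nonlinear Schr\"{o}dinger equation}

We consider the model of work \cite{CM} without a trap,
\begin{equation}
i\psi_{t}=-\frac{1}{2}\nabla^{2}\psi-\frac{U_{0}}{2r^{2}}\psi+|\psi|^{\alpha}\psi,  \label{NLS}
\end{equation}
and its stationary solutions $\psi=u(r)e^{-i\mu t+il\theta}$ with $u>0$. Throughout the paper,
\begin{equation}
\mu>0,\qquad 0<s\leq 2/3,\qquad A\equiv U_{0}-l^{2}+s^{2}>0.  \label{range}
\end{equation}
The last inequality is the known condition for the presence of the singular core. Below, $C$ denotes positive constants which may depend on these parameters, and a prime stands for the derivative with respect to $\xi=\ln r$. The stationary equation is
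\begin{equation}
u''=Pu,\qquad P\equiv s^{2}+h-A-y,\qquad h\equiv 2r^{2}u^{\alpha},\qquad y\equiv 2\mu r^{2}.  \label{stat}
\end{equation}
The antidark vortex is defined by the conditions
\begin{equation}
h\rightarrow A\quad(r\rightarrow 0),\qquad u^{\alpha}\rightarrow\mu\quad(r\rightarrow\infty).  \label{ends}
\end{equation}

\subsection{The stability problem}

\subsubsection{The energy of perturbations}

The substitution $\psi=u(r)e^{-i\mu t+il\theta}w(\xi,\theta,t)$ transforms Eq. (\ref{NLS}) exactly into
\begin{equation}
2ir^{2}u^{2}w_{t}=-(u^{2}w')'-u^{2}(w_{\theta\theta}+2ilw_{\theta})+u^{2}h(|w|^{\alpha}-1)w.  \label{w}
\end{equation}
Let $\langle\cdot\rangle$ be the average over $\theta$. The right-hand side of Eq. (\ref{w}) is the variational derivative of the relative energy
\begin{eqnarray}
E[w]&=&D[w]+2l\int u^{2}\langle\mathrm{Im}(w^{\ast}w_{\theta})\rangle\,d\xi,  \label{E}\\
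D[w]&=&\int u^{2}\left\langle|w'|^{2}+|w_{\theta}|^{2}+hG(|w|)\right\rangle d\xi,  \label{D}
\end{eqnarray}
where
\begin{equation}
G(x)=\frac{2}{\alpha+2}(x^{\alpha+2}-1)-(x^{2}-1).
\end{equation}
This function satisfies $G(x)\geq(x-1)^{2}/C$ for $x\geq 0$, and $G(x)=\alpha(x-1)^{2}+O(|x-1|^{3})$ near $x=1$.

We call perturbations with $D<\infty$ finite-energy ones, and use $D$ as the measure of their size. It vanishes only for $w=e^{i\phi}$ with constant $\phi$. On any annulus, it controls the $H^{1}$ distance from $w$ to the set of such constants.

\subsubsection{The Bogoliubov -- de Gennes equations}

For small perturbations we set
\begin{equation}
uw=u+V_{1}(r)e^{im\theta-i\omega t}+V_{2}^{\ast}(r)e^{-im\theta+i\omega^{\ast}t},
\end{equation}
so that $\mathrm{Im}\,\omega$ is the growth rate. It suffices to take $m\geq 0$. The Bogoliubov -- de Gennes (BdG) equations for $V=(V_{1},V_{2})^{T}$ are
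\begin{equation}
\mathcal{H}V\equiv r^{-2}(-V''+MV)=2\omega\sigma_{3}V,\qquad
M=P+m^{2}+2lm\sigma_{3}+\frac{\alpha h}{2}(1+\sigma_{1}),  \label{BdG}
\end{equation}
with Pauli matrices $\sigma_{1,3}$. In the basis $(1,\pm 1)^{T}/\sqrt{2}$, the matrix $M$ takes the form
\begin{equation}
\begin{pmatrix}P+m^{2}+\alpha h & 2lm\\ 2lm & P+m^{2}\end{pmatrix}.  \label{Mrot}
\end{equation}
For $m\geq 1$, the quadratic part of $E$ is $\int(|V'|^{2}+V^{\dagger}MV)d\xi$, which is the quadratic form of $\mathcal{H}$ in $L^{2}(r\,dr)$.

At $r\rightarrow 0$, $M$ tends to the matrix $M_{0}$ obtained by setting $P=s^{2}$ and $h=A$. It has real orthonormal eigenvectors $\mathbf{e}_{\pm}$, with eigenvalues
\begin{equation}
\nu_{\pm}^{2}=c_{m}+\frac{\alpha A}{2}\pm\sqrt{4l^{2}m^{2}+\frac{\alpha^{2}A^{2}}{4}}.  \label{nu}
\end{equation}
Solutions of Eq. (\ref{BdG}) therefore behave as $r^{\pm\nu_{+}}$ and $r^{\pm\nu_{-}}$. Note that $\nu_{-}^{2}$ increases strictly with $U_{0}$ if $lm\neq 0$.

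For $l\geq 1$ and $0\leq\beta\leq s$, the inequality $\nu_{-}^{2}\geq\beta^{2}$ holds for all $m\geq 1$ if and only if
\begin{equation}
(c_{m}-\beta^{2})(c_{m}-\beta^{2}+\alpha A)\geq 4l^{2}m^{2}\quad\text{for all }m\geq 1,  \label{det}
\end{equation}
that is,
\begin{equation}
U_{0}\geq\mathcal{U}(\beta)\equiv l^{2}-s^{2}+\frac{1}{\alpha}\max_{m\geq 1}\left[\frac{4l^{2}m^{2}}{c_{m}-\beta^{2}}-(c_{m}-\beta^{2})\right].  \label{Ubeta}
\end{equation}
This function increases from $\mathcal{U}(0)=U_{\ast}$ to $\mathcal{U}(s)=U_{\min}$.

Works \cite{Shamriz,CM} use the variable $v=r^{s}V$, and locate the boundary where its exponent $\gamma=s-\nu_{-}$ crosses zero. This exponent belongs to the solution $V\sim r^{-\nu_{-}}$. Since $D\geq m^{2}\int|V|^{2}d\xi$, that solution has $D=\infty$ on both sides of the crossing, while the finite-energy solution $V\sim r^{\nu_{-}}$ is unaffected. The two exponents merge at $U_{0}=U_{\ast}$.

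\subsection{Bounds on the Thomas-Fermi approximation}

The TF approximation of work \cite{CM} is $u_{\mathrm{TF}}^{\alpha}=\mu+A/(2r^{2})$, i.e., $h=A+y$. Define
\begin{equation}
\lambda=\frac{s^{2}}{8A},\qquad\kappa=s^{2}+2s\lambda(1+\lambda),\qquad b=\frac{s(1-s)^{2}}{2-s}.
\end{equation}

\textbf{Result 1.} \textit{Under conditions (\ref{range}), Eqs. (\ref{stat}) and (\ref{ends}) have exactly one positive solution. It satisfies}
\begin{equation}
A+\max\left\{\frac{y}{1+\lambda},\,y-\kappa\right\}\leq h\leq\min\left\{A+b+y,\,\left(A^{1/\alpha}+y^{1/\alpha}\right)^{\alpha}\right\}.  \label{bounds}
\end{equation}

To prove this, we check that the left-hand side defines a lower solution, $u''\geq Pu$, and the right-hand side an upper solution, $u''\leq Pu$. For a trial function $h=B+\mathrm{const}\cdot y$, put $x=B/h$. Then $u'/u=-sx$ and $x'=-2x(1-x)$, hence
\begin{equation}
u''/u=p(x)\equiv s^{2}x^{2}+2sx(1-x).
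\end{equation}
There are four branches to consider.

(i) For $h=A+y/(1+\lambda)$ we have $0<x<1$ and $P=s^{2}-\lambda A(1-x)/x$. The inequality $p\geq P$ reduces to $x[s^{2}-s(2-s)x]\leq\lambda A=s^{2}/8$. Its left-hand side is at most $s^{3}/[4(2-s)]$, so it holds for $s\leq 2/3$.

(ii) The branch $h=A+y-\kappa$ is used only where $h\geq A+\kappa/\lambda$. There $-\lambda<x<1$, so $p\geq-2s\lambda(1+\lambda)=s^{2}-\kappa=P$.

(iii) For $h=A+b+y$, we have $p\leq\max p=s/(2-s)=s^{2}+b=P$.

(iv) The last branch is $u=(A/2)^{1/\alpha}r^{-s}+\mu^{1/\alpha}$. It has $h\geq A+y$, so $u''\leq s^{2}u\leq Pu$.

The lower solution has a convex corner, the upper one has only concave corners, and the two are separated by $h=A+y$. By the theorem on ordered lower and upper solutions \cite{DH}, Eq. (\ref{stat}) has a solution between them on every finite interval of $\xi$. A diagonal subsequence gives a solution on the whole line, and Eq. (\ref{bounds}) implies Eq. (\ref{ends}).

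If $u_{1}$ and $u_{2}$ are two solutions, their ratio $f=u_{1}/u_{2}$ tends to $1$ at both ends and obeys $(u_{2}^{2}f')'=(h_{1}-h_{2})u_{1}u_{2}$. This excludes a maximum with $f>1$ and a minimum with $f<1$. Hence $f\equiv 1$, which completes the proof.

It follows from Eq. (\ref{bounds}) that, at all $r$,
\begin{equation}
\left(1+\frac{s^{2}}{8A}\right)^{-1}\leq\left(\frac{u}{u_{\mathrm{TF}}}\right)^{\alpha}\leq 1+\frac{b}{A}.  \label{TF}
\end{equation}
For $\alpha=3$, both $s^{2}/8$ and $b$ equal $1/18$. In the example displayed in Fig. 1(a) of \cite{CM}, with $A=13/9$, the relative error of the TF profile is thus below $1.3\%$ everywhere. Equation (\ref{bounds}) also shows that $P$ is bounded, that $u$ is bounded away from zero, and that
\begin{equation}
\|M(r)-M_{0}\|\leq C(r^{s}+r^{2}).  \label{close}
\end{equation}

The stability proof rests on one more consequence of Eq. (\ref{bounds}):
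\begin{equation}
h\geq A+q,\qquad P\geq s^{2}-\lambda q,\qquad q(r)\equiv\min\left\{\frac{y}{1+\lambda},\frac{\kappa}{\lambda}\right\}.  \label{q}
\end{equation}
Suppose that $l\geq 1$ and $U_{0}\geq U_{\ast}$. The term $m=1$ in Eq. (\ref{new}) gives $\alpha A\geq 4/(1+s^{2})-1-s^{2}\geq 155/117$, so $A>s/2$. Therefore
\begin{equation}
\lambda\leq 1/6,\qquad\lambda s\leq 1/9,\qquad\lambda A\leq 1/18,\qquad\lambda q\leq\kappa\leq 19/27.
\end{equation}
For any $c\geq 1$ we then have $c-\lambda q>0$ and
\begin{eqnarray}
&&(c-\lambda q)\left[c-\lambda q+\alpha(A+q)\right]-c(c+\alpha A)  \notag\\
&&\qquad=\lambda^{2}q^{2}+\alpha q\left[c(1-\lambda s)-\lambda A-\lambda q\right]\geq 0,  \label{key}
\end{eqnarray}
because $8/9>1/18+19/27$. Taking $c=c_{m}-\beta^{2}$ and using Eqs. (\ref{Mrot}), (\ref{det}) and (\ref{q}), we conclude that, for $0\leq\beta\leq s$,
\begin{equation}
U_{0}\geq\mathcal{U}(\beta)\quad\Longrightarrow\quad M(r)\geq\beta^{2}\quad\text{for all }r>0\text{ and }m\geq 1.  \label{pos}
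\end{equation}
Thus, a condition imposed at the center secures the positivity at all distances from it.

\section{Stability results}

\subsection{Stable vortices}

For $U_{0}\geq U_{\ast}$, Eq. (\ref{pos}) with $\beta=0$ shows that $\mathcal{H}\geq 0$ for all $m\geq 1$. Here $\mathcal{H}$ is the self-adjoint operator defined by the energy form (the Friedrichs extension). For $m=0$ the form is nonnegative too, as $E=D$ for axisymmetric $w$.

Let $\omega$ be a non-real eigenvalue. Both scalar products in the identity $(V,\mathcal{H}V)=2\omega(V,\sigma_{3}V)$ are real, so both vanish. Since $\mathcal{H}\geq 0$, this gives $\mathcal{H}V=0$, hence $V=0$. The vortex is therefore spectrally stable at $U_{0}\geq U_{\ast}$. Strictly above the boundary, a stronger statement holds.

\textbf{Result 2.} \textit{Let $l\geq 1$ and $U_{0}>U_{\ast}$. There are constants $D_{0},K>0$ such that}
\begin{equation}
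D[w]/K\leq E[w]\leq(1+2l)D[w]\qquad\text{whenever }D[w]\leq D_{0}.  \label{coerc}
\end{equation}
\textit{If $D[w(0)]$ is small enough, then}
\begin{equation}
D[w(t)]\leq C\,D[w(0)]\qquad\text{for all }t  \label{Lyap}
\end{equation}
\textit{holds for every solution of Eq. (\ref{w}) along which $E$ is conserved and $D$ is continuous. Moreover, every such input generates a global weak solution which obeys Eq. (\ref{Lyap}) and has no flux of the norm through the center.}

Write $w=\langle w\rangle+w_{\perp}$. The upper bound in Eq. (\ref{coerc}) follows from $\langle|w_{\perp}|^{2}\rangle\leq\langle|w_{\theta}|^{2}\rangle$. The lower bound is derived in four steps.

First, $w$ is close to a constant of modulus one on every circle. Indeed, $u$ and $h$ are bounded away from zero. Hence the integrals of $\langle|w'|^{2}\rangle$, $\langle|w_{\perp}|^{2}\rangle$ and $\langle(|w|-1)^{2}\rangle$ over any unit interval of $\xi$ are at most $CD$. The one-dimensional Sobolev inequality then gives
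\begin{equation}
\big||\langle w\rangle|-1\big|+\langle|w_{\perp}|^{2}\rangle^{1/2}\leq C\sqrt{D}\qquad\text{for all }\xi.  \label{circle}
\end{equation}

Second, the equation $u''=Pu$ yields the Hardy inequality
\begin{equation}
\int u^{2}\langle|w'|^{2}\rangle d\xi\geq\int u^{2}\langle|w_{\perp}'|^{2}\rangle d\xi\geq\int Pu^{2}\langle|w_{\perp}|^{2}\rangle d\xi.  \label{Hardy}
\end{equation}
For compactly supported $w_{\perp}$, the difference of the last two integrals is $\int\langle|(uw_{\perp})'|^{2}\rangle d\xi$. The general case follows by cutting off in $\xi$, since $P$ is bounded and $\int u^{2}\langle|w_{\perp}|^{2}\rangle d\xi\leq D$.

Third, we estimate the nonlinear term on a fixed circle. Once Eq. (\ref{Hardy}) has been applied, no radial derivatives remain, so we may rotate the phase on this circle to make $\langle w\rangle>0$. Let $w_{\perp}=f+ig$, with real $f$ and $g$. For all complex $\zeta$,
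\begin{equation}
G(|1+\zeta|)\geq\alpha(\mathrm{Re}\,\zeta)^{2}-C|\zeta|^{3}.
\end{equation}
This follows from Taylor's formula for $|\zeta|\leq 1/2$, and from $G\geq 0$ otherwise. We set $\zeta=w-1$ and average over $\theta$. For small $D$, the term $\alpha(\langle w\rangle-1)^{2}$ absorbs $C|\langle w\rangle-1|^{3}$. Further, $\langle|w_{\perp}|^{3}\rangle\leq\langle|w_{\perp}|\rangle\max|w_{\perp}|^{2}$ and $\max|w_{\perp}|^{2}\leq C\langle|w_{\theta}|^{2}\rangle$. With Eq. (\ref{circle}), this gives
\begin{equation}
\langle G\rangle\geq\alpha\langle f^{2}\rangle-C\sqrt{D}\,\langle|w_{\theta}|^{2}\rangle.  \label{G}
\end{equation}

Fourth, since $U_{0}>U_{\ast}$, there is $\eta\in(0,1)$ such that $\tilde{l}=l/(1-\eta)$ satisfies $c_{m}(c_{m}+\alpha A)\geq 4\tilde{l}^{2}m^{2}$ for all $m\geq 1$. We split $E=\eta D+(1-\eta)\tilde{E}$, where $\tilde{E}$ is given by Eq. (\ref{E}) with the coefficient $2l$ replaced by $2\tilde{l}$. In $\tilde{E}$ we use Eqs. (\ref{Hardy}), (\ref{q}) and (\ref{G}), in this order, noting that $A+q$ is bounded and $\langle\mathrm{Im}(w^{\ast}w_{\theta})\rangle=2\langle fg_{\theta}\rangle$. In terms of the Fourier coefficients of $f$ and $g$, the outcome is
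\begin{eqnarray}
\tilde{E}&\geq&\int u^{2}\sum_{m\neq 0}\Big\{\left[c_{m}-\lambda q+\alpha(A+q)\right]|f_{m}|^{2}+(c_{m}-\lambda q)|g_{m}|^{2}  \notag\\
&&\qquad\qquad-4\tilde{l}\,|m|\,|f_{m}||g_{m}|\Big\}d\xi-CD^{3/2}.
\end{eqnarray}
Each term of the sum is nonnegative by Eq. (\ref{key}). Hence $E\geq\eta D-CD^{3/2}$, which proves Eq. (\ref{coerc}).

If $E$ is conserved, then $D[w(t)]\leq K(1+2l)D[w(0)]$ as long as $D\leq D_{0}$. For a small input, a continuous function $D[w(t)]$ can thus never reach $D_{0}$. This proves Eq. (\ref{Lyap}).

It remains to construct the weak solution. We restrict the problem to $\xi>-L$ and replace the input by $w^{(L)}=\langle w(0)\rangle+\min(\xi+L,1)\,w_{\perp}(0)$. The input changes only on a unit interval, where $h$ is bounded and $u$ varies by a bounded factor. By the Sobolev embedding, $D[w^{(L)}]\leq CD[w(0)]$ uniformly in $L\geq 1$. Let $X_{L}$ be the complex space of $H^{1}$ functions which vanish at $\xi\geq L$ and do not depend on $\theta$ at $\xi=-L$. On $w^{(L)}+X_{L}$, Eq. (\ref{coerc}) holds with constants independent of $L$, because $w_{\perp}=0$ at $\xi=-L$.

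Galerkin truncations of Eq. (\ref{w}) in this affine space conserve $E$, so they exist globally and obey Eq. (\ref{Lyap}). The compactness of the local embedding $H^{1}\subset L^{\alpha+2}$ and the Arzel\`{a}-Ascoli theorem give a weak solution for each $L$, and then a weak solution in the limit $L\rightarrow\infty$. The bound (\ref{Lyap}) persists by lower semicontinuity.

Finally, let $\varphi(\xi)$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. For large $L$, $\varphi w\in X_{L}$ is an admissible test function, which gives
\begin{equation}
\frac{d}{dt}\int\varphi\,r^{2}u^{2}\langle|w|^{2}\rangle d\xi=\int\varphi'u^{2}\langle\mathrm{Im}(w^{\ast}w')\rangle d\xi.
\end{equation}
This identity expresses the absence of flux through the center. It survives the limit $L\rightarrow\infty$, by Eq. (\ref{circle}) and the integrability of $r^{2}u^{2}$ at $\xi\rightarrow-\infty$. Result 2 is proved.

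For $l=0$ one has $E=D$, so the same conclusions hold at every $A>0$. Note also that $U_{\ast}<1$ for $\alpha=3$ and $l=1$. Stable vortices therefore extend slightly into the range $U_{0}<l^{2}$, where the effective potential is repulsive and all vortices were reported to be unstable \cite{CM}.

\subsection{The scale-invariant core}

The instability develops at small distances. Setting $r=\varepsilon\rho$ and $\Omega=2\omega\varepsilon^{2}$ in Eq. (\ref{BdG}), and letting $\varepsilon\rightarrow 0$, we obtain
\begin{equation}
-V_{\rho\rho}-\rho^{-1}V_{\rho}+\rho^{-2}M_{0}V=\Omega\sigma_{3}V.  \label{core}
\end{equation}
In this subsection $l,m\geq 1$, and either $\nu_{-}=i\tau$ with $\tau>0$, or $0<\nu_{-}\leq s$. Equation (\ref{nu}) gives $\nu_{+}^{2}>3$ and $\nu_{+}^{2}+\nu_{-}^{2}>0$.

Solutions of Eq. (\ref{core}) have the form $V=F(z)$, with $z=\sqrt{\Omega}\rho$, where $F$ solves the equation with $\Omega=1$. By the Frobenius theory, there is a three-dimensional space of solutions with
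\begin{equation}
F=\left(k_{+}z^{\nu_{-}}+k_{-}z^{-\nu_{-}}\right)\mathbf{e}_{-}+O(|z|),\qquad z\rightarrow 0,  \label{mod}
\end{equation}
which we call \textit{moderate}. For any other solution, $z^{\nu_{+}}F$ tends to a nonzero multiple of $\mathbf{e}_{+}$. These expansions may be differentiated by $z\,d/dz$.

We claim that \textit{for $\Omega=\pm 1$, no nonzero moderate solution decays exponentially at $\rho\rightarrow\infty$.} In other words, the core has no bound state embedded in the continuum.

Suppose that $V$ is such a solution, which may be taken real. Put $\nu=\nu_{+}$ and $d=\nu_{+}^{2}-\nu_{-}^{2}$, so that $M_{0}=\nu^{2}-d\,\mathbf{e}_{-}\mathbf{e}_{-}^{T}$. Introduce the Hankel transforms
\begin{equation}
\hat{V}(k)=\int_{0}^{\infty}VJ_{\nu}(k\rho)\,\rho\,d\rho,\qquad H(k)=\int_{0}^{\infty}(\mathbf{e}_{-}\cdot V)J_{\nu}(k\rho)\,\frac{d\rho}{\rho}.
\end{equation}
Both are analytic at $k>0$, and $H(k)\rightarrow 0$ as $k\rightarrow 0$. We transform Eq. (\ref{core}); the boundary terms vanish because $\nu>\mathrm{Re}\,\nu_{-}$. The result is
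\begin{equation}
(k^{2}-\Omega\sigma_{3})\hat{V}=d\,H\,\mathbf{e}_{-}.  \label{Hankel}
\end{equation}
Both components of $\mathbf{e}_{-}=(e_{1},e_{2})^{T}$ are nonzero, since $M_{0}$ has the off-diagonal element $\alpha A/2\neq 0$. One component of the left-hand side of Eq. (\ref{Hankel}) vanishes at $k=1$. Hence $H(1)=0$.

Next, Bessel's equation in the variable $k$ gives $[\nu^{2}-(k\partial_{k})^{2}]H=k^{2}\mathbf{e}_{-}\cdot\hat{V}$. Eliminating $\hat{V}$ by Eq. (\ref{Hankel}), we arrive at the scalar equation
\begin{equation}
(k\partial_{k})^{2}H=WH,\qquad W=\nu^{2}-d\left(\frac{e_{1}^{2}k^{2}}{k^{2}-\Omega}+\frac{e_{2}^{2}k^{2}}{k^{2}+\Omega}\right).
\end{equation}
For $0<k<1$, one fraction is negative and the other is smaller than $1/2$. Thus $W>(\nu_{+}^{2}+\nu_{-}^{2})/2>0$. As $H$ vanishes at both ends of this interval, the maximum principle gives $H=0$ on it. By analyticity $H\equiv 0$, and then $\hat{V}=0$ and $V=0$. The claim is proved.

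Now consider $z\rightarrow\infty$. This is an irregular singular point of rank one, with the distinct exponents $\pm i$ and $\pm 1$. In such a case, the formal asymptotic solutions are realized by true solutions in any sector of opening less than $\pi$ (\cite{Wasow}, Sec. 12). So there are solutions with
\begin{equation}
F_{1}\sim z^{-1/2}e^{iz}(1,0)^{T},\qquad F_{2}\sim z^{-1/2}e^{-z}(0,1)^{T},\qquad 0\leq\arg z\leq\pi/2.
\end{equation}
For $\mathrm{Im}\,\Omega>0$, they span the solutions of Eq. (\ref{core}) that decay at $\rho\rightarrow\infty$. By the claim, with $\Omega=-1$ and $\Omega=1$ respectively, neither $F_{1}$ nor $F_{2}$ is moderate. Up to a factor, there is consequently one moderate combination,
\begin{equation}
F=a_{1}F_{1}+a_{2}F_{2},\qquad a_{1}a_{2}\neq 0.  \label{F}
\end{equation}
From now on, $k_{\pm}$ denote its coefficients in Eq. (\ref{mod}).

For real $\Omega$, the flux $\mathrm{Im}(\rho V^{\dagger}V_{\rho})$ does not depend on $\rho$. Evaluated at infinity, it equals $|a_{1}|^{2}>0$ for $V=F(\rho)$, and $-|a_{2}|^{2}<0$ for $V=F(i\rho)$. We now evaluate the same two fluxes at $\rho\rightarrow 0$. If $\nu_{-}=i\tau$, they are $\tau(|k_{+}|^{2}-|k_{-}|^{2})$ and $\tau(e^{-\pi\tau}|k_{+}|^{2}-e^{\pi\tau}|k_{-}|^{2})$, so that
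\begin{equation}
1<|k_{+}/k_{-}|<e^{\pi\tau}.  \label{ratio1}
\end{equation}
If $\nu_{-}>0$, they are $2\nu_{-}\mathrm{Im}(k_{+}k_{-}^{\ast})$ and $2\nu_{-}\mathrm{Im}(e^{i\pi\nu_{-}}k_{+}k_{-}^{\ast})$, so that
\begin{equation}
\pi(1-\nu_{-})<\arg(k_{+}/k_{-})<\pi.  \label{ratio2}
\end{equation}

\subsection{Unstable vortices}

For $U_{0}<U_{\ast}$, some $m\geq 1$ has $\nu_{-}=i\tau$. The vortex is then no longer a local minimum of $E$. Indeed, the quadratic part of $E$ is negative for $V=\varphi(\xi)\mathbf{e}_{-}$, where $\varphi$ is a broad bump placed at large negative $\xi$.

In this range the perturbation itself falls onto the center. Both solutions $r^{\pm i\tau}$ are bounded and have a logarithmically divergent $D$, so the energy does not select a boundary condition. The solution $r^{-\nu_{+}}$ is not square integrable. As in the scalar problem \cite{Case}, the self-adjoint (conservative) realizations of $\mathcal{H}$ are labeled by a real phase $\delta$:
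\begin{equation}
V=\mathrm{const}\cdot\cos(\tau\ln r+\delta)\,\mathbf{e}_{-}+o(1),\qquad r\rightarrow 0.  \label{delta}
\end{equation}
No choice of this phase stabilizes the vortex.

\textbf{Result 3.} \textit{Let $l\geq 1$, $l^{2}-s^{2}<U_{0}<U_{\ast}$, and let $m\geq 1$ be any index with $\nu_{-}^{2}=-\tau^{2}<0$. For every real $\delta$ and all large integers $n$, Eqs. (\ref{BdG}) and (\ref{delta}) have a bounded, exponentially localized eigenmode with the frequency}
\begin{equation}
\omega_{n}=\tfrac{1}{2}\Omega_{0}\,e^{2\pi n/\tau}\,[1+o(1)],\qquad 0<\arg\Omega_{0}<\pi.  \label{tower}
\end{equation}
\textit{The angle $\arg\Omega_{0}$ depends on neither $\delta$ nor $\mu$. In particular, the growth rates are unbounded.}

Consider first the core equation (\ref{core}). An eigenmode with $\mathrm{Im}\,\Omega>0$ must be a multiple of $F(\sqrt{\Omega}\rho)$, with $F$ given by Eq. (\ref{F}). It satisfies the boundary condition if and only if
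\begin{equation}
(k_{+}/k_{-})\,\Omega^{i\tau}=e^{2i\delta}.
\end{equation}
The roots are $\Omega_{0}e^{2\pi n/\tau}$, with $\arg\Omega_{0}=\tau^{-1}\ln|k_{+}/k_{-}|$. By Eq. (\ref{ratio1}), this angle lies strictly between $0$ and $\pi$.

To restore the background, we rescale Eq. (\ref{BdG}) with $\varepsilon=e^{-\pi n/\tau}$, which leaves condition (\ref{delta}) unchanged. This produces Eq. (\ref{core}) with $M(\varepsilon\rho)$ in place of $M_{0}$. Let $\Omega$ range over a small disk around $\Omega_{0}$, contained in the upper half-plane.

At $\rho\geq\rho_{1}$, with $\rho_{1}$ large and $\varepsilon$ small, Eq. (\ref{close}) shows that the first-order system for $(V,V_{\rho})$ is a uniformly small perturbation of one with constant coefficients. The exponents of the latter are $\pm\sqrt{\Omega}$ and $\pm i\sqrt{\Omega}$. Two of them have negative real parts and two have positive ones. The integral equation for bounded solutions is therefore a contraction \cite{Coppel}. It yields two independent, exponentially decaying solutions. They are analytic in $\Omega$, and tend to solutions of Eq. (\ref{core}) as $\varepsilon\rightarrow 0$, uniformly in the disk.

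At small $\rho$, we put $x=\ln\rho$ and solve
\begin{eqnarray}
V(x)&=&V^{(0)}(x)+\int_{-\infty}^{x_{0}}\mathcal{K}(x-\tilde{x})\left[M(\varepsilon e^{\tilde{x}})-M_{0}-\Omega e^{2\tilde{x}}\sigma_{3}\right]V(\tilde{x})\,d\tilde{x},\\
\mathcal{K}(x)&=&-\frac{e^{-\nu_{+}|x|}}{2\nu_{+}}\,\mathbf{e}_{+}\mathbf{e}_{+}^{T}+\Theta(x)\frac{\sin\tau x}{\tau}\,\mathbf{e}_{-}\mathbf{e}_{-}^{T}.
\end{eqnarray}
Here $\Theta$ is the step function, and $V^{(0)}$ is either $e^{\nu_{+}x}\mathbf{e}_{+}$ or $\cos(\tau x+\delta)\mathbf{e}_{-}$. The kernel $\mathcal{K}$ is bounded, and the square bracket is $O(e^{s\tilde{x}})$ by Eq. (\ref{close}). For large negative $x_{0}$, the equation is thus a contraction on bounded functions, and its integral term vanishes as $x\rightarrow-\infty$. We obtain two independent solutions obeying Eq. (\ref{delta}). They too are analytic in $\Omega$ and converge uniformly as $\varepsilon\rightarrow 0$.

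Form the $4\times 4$ determinant of the values $(V,V_{\rho})$ of these four solutions at $\rho=1$ (the Evans function). Each of its zeros is an eigenvalue. It converges uniformly to the determinant of the core problem, which has an isolated zero at $\Omega_{0}$. By Hurwitz's theorem, for all large $n$ there is a zero which tends to $\Omega_{0}$. Since $\omega=\Omega/(2\varepsilon^{2})$, Result 3 follows.

\subsection{The effect of a cutoff}

Work \cite{CM} reports a numerically observed instability at $\alpha=3$, $l=1$ and $U_{0}=1.533$, which lies between $U_{\ast}$ and $U_{\min}$. Any computation has to regularize the center, so it is relevant to examine what a regularization can do. We keep the profile $u$, and consider Eq. (\ref{BdG}) with $m\geq 1$ at $r>a$, under the condition
\begin{equation}
r\,dV/dr+\beta V=0\quad\text{at }r=a,\qquad 0\leq\beta\leq s.  \label{Robin}
\end{equation}
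The case $\beta=s$ is the Neumann condition $dv/dr=0$ for the variable $v=r^{s}V$ of works \cite{Shamriz,CM}.

\textbf{Result 4.} \textit{Let $l\geq 1$. If $U_{0}\geq\mathcal{U}(\beta)$, the cutoff problem has no unstable eigenvalues, for any $a>0$. On the other hand, for all small $a$ it has an eigenvalue for which $a^{2}\,\mathrm{Im}\,\omega$ tends to a positive limit as $a\rightarrow 0$, in each of the following cases: (i) $U_{0}<U_{\ast}$; (ii) $\beta>0$, and $U_{0}$ is below $\mathcal{U}(\beta)$ and sufficiently close to it.}

For $U_{0}\geq\mathcal{U}(\beta)$, Eq. (\ref{pos}) shows that the quadratic form of the cutoff problem satisfies
\begin{equation}
\int_{\ln a}^{\infty}\left(|V'|^{2}+V^{\dagger}MV\right)d\xi-\beta|V|^{2}_{r=a}\geq\int_{\ln a}^{\infty}|V'+\beta V|^{2}d\xi\geq 0.
\end{equation}
Non-real eigenvalues are then excluded as in Section III A.

To prove the instability, we rescale with $\varepsilon=a$. It suffices to find an isolated eigenvalue with $\mathrm{Im}\,\Omega>0$ for Eq. (\ref{core}) at $\rho>1$. The background is then restored as in Section III C, the two inner solutions now being fixed by Eq. (\ref{Robin}).

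Let $\tilde{F}$ be a combination of $F_{1}$ and $F_{2}$ with $z^{\nu_{+}}\tilde{F}\rightarrow\mathbf{e}_{+}$, and let $\mathcal{B}=z\,d/dz+\beta$. The eigenvalues in question are $\Omega=z^{2}$, where $z$ is a zero, in the open first quadrant, of
\begin{equation}
\Delta(z)=\det\left[\mathcal{B}F,\;z^{\nu_{+}}\mathcal{B}\tilde{F}\right].
\end{equation}
As $z\rightarrow 0$, the second column tends to $(\beta-\nu_{+})\mathbf{e}_{+}\neq 0$. The first column is
\begin{equation}
\mathcal{B}F=\left[(\beta+\nu_{-})k_{+}z^{\nu_{-}}+(\beta-\nu_{-})k_{-}z^{-\nu_{-}}\right]\mathbf{e}_{-}+O(|z|).  \label{BF}
\end{equation}

In case (i), take $m$ with $\nu_{-}=i\tau$. The square bracket in Eq. (\ref{BF}) is invariant under $z\rightarrow e^{-2\pi/\tau}z$. It has zeros on the ray $\arg z=(2\tau)^{-1}\ln|k_{+}/k_{-}|$, which lies inside the quadrant by Eq. (\ref{ratio1}). Hurwitz's theorem, applied to $\Delta(e^{-2\pi j/\tau}z)$ as $j\rightarrow\infty$, gives the required zeros.

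In case (ii), take $m$ at which the maximum in Eq. (\ref{Ubeta}) is attained. Then $\chi\equiv\beta-\nu_{-}$ is positive, and tends to zero as $U_{0}$ increases to $\mathcal{U}(\beta)$. The span of $F_{1}$ and $F_{2}$ consists of the solutions decaying along $\arg z=\pi/4$, so it depends continuously on $U_{0}$. Hence $F$, $\tilde{F}$ and $k_{\pm}$ may be chosen continuous in $U_{0}$, and their expansions at $z\rightarrow 0$ are locally uniform in $U_{0}$. Put $z=\chi^{1/(2\nu_{-})}Z$. Since $\nu_{-}\leq 2/3$, the remainder in Eq. (\ref{BF}) is $o(\chi^{1/2})$, and
\begin{equation}
\chi^{-1/2}\Delta\rightarrow\mathrm{const}\cdot\left(2\beta k_{+}Z^{\beta}+k_{-}Z^{-\beta}\right),\qquad\mathrm{const}\neq 0,
\end{equation}
locally uniformly in $Z$. The limit has a zero with $\arg Z=[\pi-\arg(k_{+}/k_{-})]/(2\beta)$, which lies inside the quadrant by Eq. (\ref{ratio2}). Hurwitz's theorem completes the proof of Result 4.

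Case (i) shows that the instability below $U_{\ast}$ survives the cutoff, with modes of finite energy. Case (ii), with $\beta=s$, shows that under the Neumann cutoff an instability with $m=1$ sets in exactly at $U_{\min}$. Both the threshold and the index agree with the numerical findings of \cite{CM}. However, this mode has a size proportional to $a$, and its threshold moves to any point between $U_{\ast}$ and $U_{\min}$ as $\beta$ is varied.

We do not know how the center was treated in the computations of \cite{CM}, so we cannot assert that they detected this mode. The question can be tested: for such a mode, halving the cutoff radius should multiply the growth rate by about four.

\section{Conclusion}

We have determined the stability boundary of the singular antidark vortices for all $\alpha\geq 3$, including the LHY and quintic nonlinearities, and for all winding numbers. It is given by Eq. (\ref{new}), and lies below the earlier value by the amount (\ref{gap}). Above the boundary, the vortex is a local minimum of the energy, strict up to a constant phase, and is nonlinearly stable. Below it, the vortex has infinitely many growing modes for every conservative boundary condition. The earlier value is recovered as the threshold for a Neumann cutoff. The observed accuracy of the TF approximation is explained by the bound (\ref{TF}).

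Some questions remain open. The instability has been proved at the linear level, and we have not proved that the weak solutions are unique. For the cutoff problem, we have not shown that the instability fills the whole interval between $U_{\ast}$ and $\mathcal{U}(\beta)$. The range $2<\alpha<3$, and trapped or localized vortices, require other bounds on the profile. Finally, Result 4 shows that a core of finite size can add unstable modes of its own. A natural next step is to find out which physical cores, such as a wire or an electron beam, preserve the full stability region.

\end{document}
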